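\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\bi}{\mathbf i}
\newcommand{\bm}{\mathbf m}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}
\newtheorem{ex}{Example}

\title[A Hsu-Robbins-Erd\H os law for $U$-statistics]{A Hsu-Robbins-Erd\H os
law for $U$-statistics with arbitrary kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $U_n$ be a $U$-statistic of any order with a real symmetric kernel, on
which no condition of integrability, degeneracy or sign is imposed. For
regularly varying sequences $a_n$ (of positive index) and $\tau_n$ (with
$\liminf n\tau_n>0$), we find necessary and sufficient conditions on the
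kernel for $\sum_n\tau_nP(|U_n|>\e a_n)$ to converge for all $\e>0$. We also
determine the critical value of $\e$ up to a constant factor. The case
$\tau_n=1/n$ characterizes the strong law of large numbers, thereby removing
the positivity or symmetrization required by Zhang and by Lata\l a and Zinn.
It also characterizes the bounded law of the iterated logarithm for every
such normalization. The proof combines a recursive truncation of the kernel,
a summation of its Hoeffding projections across dyadic scales, and a
comparison with Gaussian chaos.
\end{abstract}
\maketitle

\section{Introduction and main result}

The theorem of Hsu and Robbins~\cite{HR} and its converse by
Erd\H os~\cite{Er} say that the partial sums $S_n$ of an i.i.d.\ sequence
satisfy $\sum_nP(|S_n|>\e n)<\infty$ for every $\e>0$ exactly when the
summands are centered and square integrable. Baum and Katz~\cite{BK} found
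the corresponding moment conditions for power weights and normalizations.
Pruss~\cite{Pr} treated $\sum_n\tau_nP(|S_n|\ge\e a_n)$ for much more general
sequences. He showed that three things have to be controlled: the centering,
the probability of one large summand, and a Gaussian series built from
truncated second moments. The third is needed when $a_n$ is close to
$n^{1/2}$; see~\cite{EL} for an almost sure counterpart.

We solve the same problem for the $U$-statistics
$$
 U_n=\sum_{1\le i_1<\dots<i_d\le n}h(X_{i_1},\dots,X_{i_d}).
$$
Here $X_1,X_2,\dots$ are independent with law $\mu$ on a measurable space
$\X$, and $h\colon\X^d\to\R$ is any symmetric measurable function.

For $d\ge2$ even the strong law of large numbers is a delicate matter.
Hoeffding~\cite{Ho} proved it for integrable $h$. Gin\'e and Zinn~\cite{GZ}
proved Marcinkiewicz type laws, and observed that the natural moment
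conditions are not necessary. Necessary and sufficient conditions were
found for the product kernel by Cuzick, Gin\'e and Zinn~\cite{CGZ}.
Zhang~\cite{Zh} and Lata\l a and Zinn~\cite{LZ} then dealt with kernels which
are nonnegative, or are symmetrized by a product of random signs. The law of
the iterated logarithm with the normalization $(n\log\log n)^{d/2}$ was
characterized by Gin\'e, Kwapie\'n, Lata\l a and Zinn~\cite{GKLZ} for $d=2$,
and by Adamczak and Lata\l a~\cite{AL} for all $d$. Rates of Baum-Katz type
have been obtained under sufficient moment conditions; see~\cite{Ko,Gi}.
As far as we know, for general signed kernels there has been no
characterization of the strong law, of the Hsu-Robbins-Erd\H os law, or of
the law of the iterated logarithm with other normalizations. The difficulty
is that truncating a signed kernel creates Hoeffding projections of all lower
orders, and these need not be negligible.

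We first describe the truncation. Let $D$ be a finite set. A {\em kernel on
$D$} is a measurable function $f\colon\X^D\to\R$; it is a number if
$D=\emptyset$. For $I\subset D$ and $x\in\X^I$, the {\em section} $f^x$ is the
kernel on $D\setminus I$ obtained by fixing the variables in $I$ at $x$. The
operator $E_I$ integrates out the variables in $I$, and $\|\cdot\|_2$ is the
$L^2$ norm for the relevant power of $\mu$. For bounded $f$ put
$$
 N_n(f)=\Bigl(\sum_{K\subset D}n^{2|D|-|K|}\,
   \|E_{D\setminus K}f\|_2^2\Bigr)^{1/2}.
$$

Fix an integer $n\ge1$ and a level $b>0$. We define {\em large} kernels by
recursion on $|D|$. For nonempty $I\subset D$, call $x\in\X^I$ {\em bad} if
the section $f^x$ is large. Let $M_I=M_I(f)$ be the set of bad $x\in\X^I$
none of whose restrictions to nonempty proper subsets of $I$ is bad. Put
$$
 Q(f)=\sum_{\emptyset\ne I\subset D}n^{|I|}\mu^I(M_I),\qquad
 \bar f(x)=f(x)\prod_{\emptyset\ne I\subset D}\bigl(1-1_{M_I}(x_I)\bigr).
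$$
Then $f$ is called large if $Q(f)>1$ or $N_n(\bar f)>b$. For $D=\emptyset$
this means $|f|>b$. For $D\ne\emptyset$, the kernel $\bar f$ equals $f$ at
points having no bad restriction and vanishes elsewhere, so $|\bar f|\le b$.
All these objects are measurable by Fubini's theorem, and $\bar f$ is
symmetric if $f$ is.

For $d=1$ we have $\bar h=h1_{\{|h|\le b\}}$ and $Q(h)=n\mu(|h|>b)$. For
$d=2$, let $t=h1_{\{|h|\le b\}}$, and let $B$ be the set of $x$ for which
$$
 nP(|h(x,X_1)|>b)>1\quad\text{or}\quad
 n^2(Et(x,X_1))^2+nEt(x,X_1)^2>b^2.
$$
Then $\bar h=t1_{B^c\times B^c}$ and
$Q(h)=2n\mu(B)+n^2P(|h(X_1,X_2)|>b,\ X_1,X_2\notin B)$.

The Hoeffding projections of a bounded kernel are
$\pi_Kf=\prod_{i\in K}(1-E_{\{i\}})E_{D\setminus K}f$, regarded as kernels on
$K$. We write $\pi_j$ for $\pi_{\{1,\dots,j\}}$. For a kernel $g$ on $K$ and
a partition $\PP$ of $K$ into $|\PP|$ nonempty blocks, let
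$$
 \|g\|_\PP=\sup\Bigl\{\int g(x)\prod_{J\in\PP}\phi_J(x_J)\,d\mu^K(x):
   \|\phi_J\|_2\le1\text{ for all }J\in\PP\Bigr\}.
$$

Throughout the paper $\ell$ and $\ell_1$ are strictly positive slowly varying
functions, and
$$
 a_n=n^\alpha\ell(n),\quad \alpha>0,\qquad
 n\tau_n=n^\beta\ell_1(n),\quad \liminf_{n\to\infty}n\tau_n>0.
$$
Thus $\beta\ge0$. We set
$$
 \kappa=2(d-\alpha),\qquad w_k=2^k\tau_{2^k}.
$$
Given $\lambda>0$, let $h_k$ and $Q_k$ denote $\bar h$ and $Q(h)$ computed
with $n=2^k$ and $b=\lambda a_{2^k}$. The {\em threshold} of a series
depending on $\e$ is the infimum of the $\e>0$ for which it converges, with
$\inf\emptyset=\infty$. We define $\gamma\in[0,\infty]$ as follows.
\begin{itemize}
\item If $\kappa\notin\{0,1,\dots,d\}$, then $\gamma=0$.
\item If $\kappa=0$, then $\gamma=\limsup_k|\pi_0h_k|/\ell(2^k)$.
\item If $\kappa\in\{1,\dots,d\}$, then $\gamma$ is the threshold of
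\begin{equation}\label{eq:gauss}
 \sum_{k}w_k\sum_{\PP}\exp\biggl[-\Bigl(\frac{\e\,\ell(2^k)}
  {\|\pi_\kappa h_k\|_\PP}\Bigr)^{2/|\PP|}\biggr],
\end{equation}
where $\PP$ runs over the partitions of $\{1,\dots,\kappa\}$, and a term with
zero denominator is zero.
\end{itemize}

\begin{thm}\label{th:main}
Take $\lambda=1$. The series
\begin{equation}\label{eq:series}
 \sum_{n=d}^\infty\tau_nP(|U_n|>\e a_n)
\end{equation}
converges for all $\e>0$ if and only if the following three conditions hold:
\begin{enumerate}
\item[\upn{(i)}] $\lim_k\|\pi_jh_k\|_2=0$ for each $j\in\{0,\dots,d\}$ with
$j<\kappa$;
\item[\upn{(ii)}] $\sum_kw_kQ_k<\infty$;
\item[\upn{(iii)}] $\gamma=0$.
\end{enumerate}
If $\tau_n=1/n$, these conditions are also necessary and sufficient for
$U_n/a_n\to0$ almost surely.
\end{thm}

\begin{rmrk}
For $d=1$, conditions (i)--(iii) are a dyadic version of the three conditions
of~\cite[Theorem~1]{Pr}. In that case the Gaussian series appears only at the
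exponent $\alpha=\frac12$. In general it appears at each of the $d$ exponents
$\frac d2,\frac{d+1}2,\dots,d-\frac12$. Example~\ref{ex} shows that for $d=2$
it cannot be omitted even when $a_n$ is a pure power.
\end{rmrk}

Theorem~\ref{th:main} is the case $\e^*=0$ of the next result.

\begin{thm}\label{th:thr}
Let $\e^*$ be the threshold of \eqref{eq:series}. There is a constant $C$,
depending only on $d$, $\alpha$ and $\beta$, such that:
\begin{enumerate}
\item[\upn{(a)}] conditions \upn{(i)} and \upn{(ii)} hold for every
$\lambda>C\e^*$;
\item[\upn{(b)}] if \upn{(i)} and \upn{(ii)} hold for some $\lambda>0$, then
$C^{-1}\gamma\le\e^*\le C\gamma$, with $\gamma$ computed for that $\lambda$.
\end{enumerate}
The same is true if $|U_n|$ is replaced by $\max_{m\le n}|U_m|$ in
\eqref{eq:series}. If $\tau_n=1/n$, it is also true with $\e^*$ replaced by
the almost surely constant quantity $\limsup_n|U_n|/a_n$.
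\end{thm}

\begin{rmrk}
We determine the threshold only up to a constant factor. Also, \cite{Pr} for
$d=1$ and \cite{LZ} for symmetrized kernels allow certain normalizations which
are not regularly varying, and we do not cover those.
\end{rmrk}

Both theorems rest on an estimate at a single scale. Let $X^j_i$ ($j\in D$,
$i\ge1$) be independent with law $\mu$. Write $[n]=\{1,\dots,n\}$ and
$X_\bi=(X^j_{i_j})_j$, and put
$$
 V_n(f)=\sum_{\bi\in[n]^D}f(X_\bi),\qquad
 N_n^*(f)=\max_{\emptyset\ne I\subset D}\ \sup_{x\in\X^I}N_n(f^x).
$$
If $D=\emptyset$, then $V_n(f)=f$ and $N_n^*(f)=0$.

\begin{thm}\label{th:one}
There is $c>0$, depending only on $|D|$, such that for every kernel $f$ on
$D$ and all $n$ and $b$:
\begin{enumerate}
\item[\upn{(a)}] $P(V_n(f)\ne V_n(\bar f))\le Q(f)$, and
$N_n^*(\bar f)\le b/c$ if $Q(f)\le1$;
\item[\upn{(b)}] $P(|V_n(f)|>cb)\ge c\min(1,Q(f))$;
\item[\upn{(c)}] if $f$ is large, then $P(|V_n(f)|>cb)\ge c$.
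\end{enumerate}
\end{thm}

The proofs are in Section~\ref{sec:proofs}. The recursive removal of bad
sections is modelled on the construction of Lata\l a and Zinn~\cite{LZ}; for
related estimates of expectations in order two, see Klass and
Nowicki~\cite{KN}. What is new in Theorem~\ref{th:one} is that the truncation
controls all sections of a signed kernel at once, cancellation included. This
lets us treat $h_k-h_{k-1}$ as a small perturbation at scale $2^k$.
Projections of order above $\kappa$ are then estimated by summing these
differences over earlier scales, and projections of order below $\kappa$ by
summing over later scales. For the projection of order $\kappa$ we use
Nagaev's normal approximation, as in~\cite{Pr}, in one variable at a time,
followed by Lata\l a's estimate for Gaussian chaos~\cite{La}.

\section{Corollaries and applications}\label{sec:cor}

With $\alpha=d$, Theorem~\ref{th:main} gives the analogues of Kolmogorov's
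strong law ($r=1$) and of the Hsu-Robbins-Erd\H os law ($r=2$). A nonzero
limit is handled by subtracting a constant from $h$.

\begin{cor}\label{cor:hre}
Let $r\ge1$, $a_n=n^d$ and $\lambda=1$. Then
\begin{equation}\label{eq:hre}
 \sum_nn^{r-2}P(|U_n|>\e n^d)<\infty\qquad\text{for all }\e>0
\end{equation}
if and only if $\sum_k2^{k(r-1)}Q_k<\infty$ and $\int h_k\,d\mu^d\to0$. For
$r=1$ this is equivalent to $U_n/n^d\to0$ almost surely.
\end{cor}

Moment conditions are easily read off. The next statement shows, for
instance, that when $d=2$ the Hsu-Robbins law holds for a centered kernel
with $|h|\in L^{3/2}$ and $E_{\{2\}}|h|\in L^2$.

\begin{cor}
Let $r\ge1$ and $H_j=E_{\{j+1,\dots,d\}}|h|$. If $H_j\in L^{1+(r-1)/j}$ for
$1\le j\le d$, and $\int h\,d\mu^d=0$, then \eqref{eq:hre} holds.
\end{cor}

\begin{proof}
Let $x\in\X^j$ be bad for $n=2^k$ and $b=n^d$. By Theorem~\ref{th:one}(c),
$n^{d-j}H_j(x)\ge E|V_n(h^x)|\ge c^2n^d$. Hence
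$Q_k\le 2^d\sum_j2^{kj}\mu^j(H_j\ge c^22^{kj})$, and the moment assumptions
give $\sum_k2^{k(r-1)}Q_k<\infty$. Moreover $\mu^d(h_k\ne h)\le Q_k\to0$, so
$\int h_k\,d\mu^d\to0$. Now apply Corollary~\ref{cor:hre}.
\end{proof}

Away from the critical exponents there is a zero-infinity law.

\begin{cor}\label{cor:zero}
Suppose $\alpha\notin\{\frac d2,\frac{d+1}2,\dots,d\}$. If \eqref{eq:series}
converges for one $\e>0$, then it converges for all $\e>0$, and this happens
exactly when \upn{(i)} and \upn{(ii)} hold with $\lambda=1$. Likewise
$\limsup|U_n|/a_n$ is almost surely $0$ or almost surely $\infty$.
\end{cor}

\begin{proof}
Here $\gamma=0$ for every $\lambda$, so by Theorem~\ref{th:thr} a finite
threshold must be zero.
\end{proof}

At the critical exponents, Theorem~\ref{th:thr} immediately gives laws of the
iterated logarithm.

\begin{cor}
Let $1\le j\le d$ and $a_n=n^{d-j/2}\ell(n)$. Then $\limsup|U_n|/a_n<\infty$
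almost surely if and only if, for some $\lambda>0$, we have
$\|\pi_ih_k\|_2\to0$ for all $i<j$, $\sum_kQ_k<\infty$, and the series
\eqref{eq:gauss} with $\kappa=j$ and $w_k=1$ converges for some $\e>0$.
\end{cor}

For $j=d$ and $\ell(n)=(\log\log n)^{d/2}$ this is a criterion, in a different
form, for the law studied in~\cite{GKLZ,AL}. The choice $j=1$,
$\ell(n)=(\log\log n)^{1/2}$ gives the nondegenerate law of the iterated
logarithm. The choice $j=d$, $\ell(n)=(\log n)^{d/2}$ is the analogue of the
normalization in Sp\u ataru's question, which was answered for sums
in~\cite{Pr}.

In concrete cases any convenient truncation may be used, by the following
result. Its proof is in Section~\ref{sec:proofs}.

\begin{prp}\label{prp}
Let $(h_k)_{k\ge0}$ be any bounded symmetric kernels satisfying \upn{(i)}
and
\begin{enumerate}
\item[\upn{(A)}] $\sum_kw_kP(V_{2^k}(h)\ne V_{2^k}(h_k))<\infty$,
\item[\upn{(B)}] $\sup_kN^*_{2^k}(h_k)/a_{2^k}<\infty$,
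\item[\upn{(C)}] $\sum_{k\ge1}w_kN_{2^k}(h_k-h_{k-1})^2/a_{2^k}^2<\infty$.
\end{enumerate}
Define $\gamma$ using these kernels. Then each of the quantities considered
in Theorem~\ref{th:thr} lies between $C^{-1}\gamma$ and $C\gamma$, where $C$
depends only on $d$, $\alpha$ and $\beta$.
\end{prp}

\begin{ex}\label{ex}
We exhibit an integrable kernel of order two for which
\begin{equation}\label{eq:ex}
 0<\limsup_{n\to\infty}\frac{|U_n|}{n^{3/2}}<\infty\quad\text{almost surely.}
\end{equation}
Let $Y$ be centered and bounded below, with
$E[Y1_{\{Y>y\}}]=(\log\log y)^{-1/2}$ for large $y$. Put
$m(y)=E[Y1_{\{|Y|\le y\}}]$. Let $\mu$ be the joint law of a random sign and
an independent copy of $Y$, and let
$$
 h((s,u),(s',u'))=su'+s'u.
$$
Take $a_n=n^{3/2}$ and $\tau_n=1/n$, so that $\kappa=1$ and $w_k=1$. With
$n=2^k$, let $h_k=h1_{\{|u|,|u'|\le n\}}$. Then $\pi_0h_k=0$, which is (i),
and $\pi_1h_k=s\,m(n)1_{\{|u|\le n\}}$.

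Condition (A) holds because $\sum_k2^kP(|Y|>2^k)<\infty$. Condition (B)
follows from $|h_k|\le2n$ and the boundedness of $m$. To check (C), put
$p_k=P(n/2<|Y|\le n)$ and $\Delta=h_k-h_{k-1}$. Then $\int\Delta\,d\mu^2=0$,
$\|\Delta\|_2^2\le8n^2p_k$ and $\|E_{\{2\}}\Delta\|_2^2\le(np_k)^2+Cp_k$.
Hence $N_n(\Delta)^2/n^3\le C((np_k)^2+np_k)$, which is summable in $k$.

Finally $\|\pi_1h_k\|_2^2\sim1/\log k$, so $\gamma=1$, and
Proposition~\ref{prp} gives \eqref{eq:ex}. By Theorem~\ref{th:thr}(a), a small
multiple of $h$ satisfies (i) and (ii) of Theorem~\ref{th:main}, although it
violates the strong law.
\end{ex}

\section{Proofs and auxiliary results}\label{sec:proofs}

Until Lemma~\ref{lem:red}, the constants $C$ and $c$ depend only on the number
of variables and on the exponent $q$.

For bounded $f$ we have the orthogonal decomposition
\begin{equation}\label{eq:hoeff}
 V_n(f)=\sum_{K\subset D}n^{|D|-|K|}V_n(\pi_Kf),
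\end{equation}
so that $EV_n(f)^2=\sum_Kn^{2|D|-|K|}\|\pi_Kf\|_2^2$. Since
$\|E_{D\setminus K}f\|_2^2=\sum_{K'\subset K}\|\pi_{K'}f\|_2^2$, it follows
that
\begin{equation}\label{eq:N}
 EV_n(f)^2\le N_n(f)^2\le2^{|D|}EV_n(f)^2.
\end{equation}
Directly from the definition, $N_n(f)\le N_{2n}(f)\le2^{|D|}N_n(f)$ and
$n^{|I|}\int N_n(f^x)^2\,d\mu^I(x)\le N_n(f)^2$. For $q\ge2$ define
$$
 R_{I,n}(f)=\Bigl(n^{|I|}\int N_n(f^x)^q\,d\mu^I(x)\Bigr)^{1/q}.
$$
This is a seminorm, $R_{\emptyset,n}=N_n$, and
\begin{equation}\label{eq:R}
 R_{I,n}(f)^q\le N_n(f)^2N_n^*(f)^{q-2}\qquad(I\ne\emptyset).
\end{equation}
A kernel $g$ on $K$ is {\em canonical} if $E_{\{i\}}g=0$ for all $i\in K$. Its
sections are then canonical too, and $N_n(g)=n^{|K|/2}\|g\|_2$.

Our first lemma is a standard Rosenthal type inequality; compare~\cite{GLZ}.

\begin{lem}\label{lem:ros}
For $q\ge2$ and bounded $f$,
$E|V_n(f)|^q\le C\sum_{I\subset D}R_{I,n}(f)^q$.
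\end{lem}

\begin{proof}
For a sum $S$ of $n$ independent copies of a Hilbert space valued $\xi$,
Rosenthal's inequality (see~\cite{Pi}) gives
\begin{equation}\label{eq:ros}
 E|S|^q\le C\bigl((E|S|^2)^{q/2}+nE|\xi|^q\bigr).
\end{equation}
We show by induction on $|D|$, for Hilbert space valued $f$, that
$$
 E|V_n(f)|^q\le C\sum_{I\subset D}n^{|I|}
   \int\bigl(E|V_n(f^x)|^2\bigr)^{q/2}d\mu^I(x).
$$
Fix $j\in D$, and apply \eqref{eq:ros} to the $j$th sample, conditionally on
the others. The first resulting term is the $q$th moment of a sum of order
$|D|-1$, whose kernel takes values in the $L^2$ space of the $j$th sample. By
induction it gives the terms with $j\notin I$. The second term involves the
sections at $X^j_1$, and gives the terms with $j\in I$. Now use \eqref{eq:N}.
\end{proof}

For $\bm\in\{0,\dots,n\}^D$, let $V_\bm(f)$ be the sum of $f(X_\bi)$ over the
$\bi$ with $1\le i_j\le m_j$ for all $j$. The proof of the second inequality
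below uses the method of de la Pe\~na and Montgomery-Smith~\cite{PM}.

\begin{lem}\label{lem:max}
For every kernel $f$ and all $t>0$,
\begin{align}
 P\bigl(\max_\bm|V_\bm(f)|>Ct\bigr)&\le CP(|V_n(f)|>t),\label{eq:max}\\
 P\bigl(\max_{m\le n}|U_m|>Ct\bigr)&\le CP(|V_n(h)|>t).\label{eq:maxU}
\end{align}
\end{lem}

\begin{proof}
Montgomery-Smith~\cite{MS} proved that partial sums of i.i.d.\ vectors in a
Banach space satisfy $P(\max_{m\le n}\|S_m\|>30t)\le9P(\|S_n\|>t)$. Apply this
to each sample in turn, conditionally on the others, with the supremum norm
over the remaining indices. This gives \eqref{eq:max}.

For \eqref{eq:maxU}, colour the integers $1,\dots,n$ independently and
uniformly with $d$ colours. Let $Y_m$ be the part of $U_m$ coming from the
$d$-tuples which show all the colours. Given the $X_i$, choose $m$ maximizing
$|U_m|$. Then $Y_m$ is a sum of functions of $d$ colours each, and has mean
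$d!\,d^{-d}U_m$. By hypercontractivity \cite[Chapter~10]{OD}, its $L^4$ norm
is at most $C$ times its $L^2$ norm. The Paley-Zygmund inequality shows that
$|Y_m|\ge c|U_m|$ with conditional probability at least $c$. On the other
hand, given the colours, each $Y_m$ is a rectangular sum $V_\bm(h)$ formed
from the $d$ colour classes. So \eqref{eq:maxU} follows from \eqref{eq:max}.
\end{proof}

For $J\ne\emptyset$ and $M\subset\X^J$, call $\nu(M)=n^{|J|}\mu^J(M)$ the
{\em mass} of $M$. Call $M$ {\em thin} if each of its sections
$M^x\subset\X^{J\setminus K}$, where $x\in\X^K$ and
$\emptyset\ne K\subsetneq J$, has mass at most $1$. If $M$ is thin and has
mass at most $1$, then the same is true of these sections.

\begin{lem}\label{lem:thin}
Let $M\subset\X^J$ be thin.
\begin{enumerate}
\item[\upn{(a)}] $P(V_n(1_M)>0)\ge c\min(1,\nu(M))$.
\item[\upn{(b)}] Let $\nu(M)\le1$, let $f$ be a bounded kernel on
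$D\supset J$, and write $f1_M$ for $f(x)1_M(x_J)$. Then
$$
 N_n(f1_M)^2\le C\nu(M)N_n^*(f)^2,\qquad N_n^*(f1_M)\le CN_n^*(f).
$$
\item[\upn{(c)}] For every kernel $f$, the sets $M_I(f)$ are thin.
\end{enumerate}
\end{lem}

\begin{proof}
By thinness, each term with $K\ne\emptyset$ in the definition of $N_n(1_M)^2$
is at most $\nu(M)$. So
\begin{equation}\label{eq:second}
 EV_n(1_M)^2\le\nu(M)^2+2^{|J|}\nu(M).
\end{equation}
As $EV_n(1_M)=\nu(M)$, part (a) follows from the Cauchy-Schwarz inequality.

For (b), write
$V_n(f1_M)=\sum_{\bi\in[n]^J}1_M(X_\bi)V_n(f^{X_\bi})$. Conditionally on the
samples indexed by $J$, this has $L^2$ norm at most $V_n(1_M)N_n^*(f)$. The
first inequality now follows from \eqref{eq:second} and \eqref{eq:N}. For the
second, let $x\in\X^I$ with $I\ne\emptyset$. If $J\subset I$, then $(f1_M)^x$
is $f^x$ or $0$. Otherwise it is $f^x$ times the indicator of a thin set of
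mass at most $1$. The first inequality then gives
$N_n((f1_M)^x)\le CN_n^*(f^x)\le CN_n^*(f)$.

For (c), let $x\in\X^K$ with $\emptyset\ne K\subsetneq I$, and suppose that
$M_I(f)^x$ is nonempty. Then $x$ is not bad, so $Q(f^x)\le1$. By minimality,
$M_I(f)^x\subset M_{I\setminus K}(f^x)$. Hence this section has mass at most
$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
We use induction on $|D|$. The case $D=\emptyset$ is trivial.

(a) The first assertion is a union bound. Suppose $Q(f)\le1$, and let
$x\in\X^I$ with $I\ne\emptyset$. If $x$ or one of its restrictions is bad,
then $(\bar f)^x=0$. Otherwise $g=f^x$ is not large. Then $N_n(\bar g)\le b$
and $Q(g)\le1$, so $N_n^*(\bar g)\le Cb$ by induction. A bad point for $g$,
joined to $x$, is a bad point for $f$. Therefore
$$
 (\bar f)^x=\bar g\prod_{J\not\subset I}\bigl(1-1_{M_J'}\bigr),
$$
where $M'_J\subset\X^{J\setminus I}$ is the section of $M_J(f)$ at
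$x_{I\cap J}$ (the whole set if $I\cap J=\emptyset$). Each $M'_J$ is thin and
has mass at most $1$, by Lemma~\ref{lem:thin}(c) and $Q(f)\le1$. By
Lemma~\ref{lem:thin}(b), each factor multiplies $\max(N_n,N_n^*)$ by at most
$C$. So $N_n((\bar f)^x)\le Cb$.

(b) Fix $I\ne\emptyset$. By Lemma~\ref{lem:thin}, with probability at least
$c\min(1,\nu(M_I))$ there is $\bi\in[n]^I$ with $X_\bi\in M_I$. Take the first
such $\bi$ in lexicographic order. The section $f^{X_\bi}$ is large. By the
inductive hypothesis (c), $|V_n(f^{X_\bi})|>cb$ with probability at least $c$,
conditionally on the samples indexed by $I$. But $V_n(f^{X_\bi})$ is a signed
sum of $2^{|I|}$ rectangular sums $V_\bm(f)$. So \eqref{eq:max} gives
$P(|V_n(f)|>cb)\ge c\min(1,\nu(M_I))$, with a smaller $c$. It remains to
choose the $I$ for which the mass is greatest.

(c) If $Q(f)>1$, use (b). Otherwise $N_n(\bar f)>b$, and
$N_n^*(\bar f)\le Cb$ by (a). Lemma~\ref{lem:ros} with $q=4$, together with
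\eqref{eq:R} and \eqref{eq:N}, gives
$EV_n(\bar f)^4\le C(EV_n(\bar f)^2)^2$. By the Paley-Zygmund inequality,
$P(|V_n(\bar f)|>c_0b)\ge c_0$ for some $c_0>0$ depending only on $|D|$. If
$Q(f)\le c_0/2$, we conclude by the first assertion of (a). If $Q(f)>c_0/2$,
we conclude by (b).
\end{proof}

Next we compare a canonical sum with a Gaussian chaos.

\begin{lem}\label{lem:gauss}
Let $q\ge3$, and let $g$ be a bounded canonical kernel on $K\ne\emptyset$. Put
$$
 \Lambda=\sum_{\emptyset\ne I\subset K}R_{I,n}(g)^q,\qquad
 \Psi(t)=\sum_\PP\exp\biggl[-\Bigl(\frac{t}{n^{|K|/2}\|g\|_\PP}
   \Bigr)^{2/|\PP|}\biggr],
$$
where $\PP$ runs over the partitions of $K$. Then for all $t>0$,
\begin{align*}
 P(|V_n(g)|>Ct)&\le C\bigl(\Psi(t)+\Lambda t^{-q}\bigr),\\
 \Psi(Ct)&\le C\bigl(P(|V_n(g)|>t)+\Lambda t^{-q}\bigr).
\end{align*}
\end{lem}

\begin{proof}
We begin with one variable. Let $S$ be a sum of $n$ independent copies of a
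centered real variable $\xi$. Let $G$ be centered normal with variance
$\sigma^2=nE\xi^2$, and put $L=nE|\xi|^q/t^q$. We claim that
\begin{equation}\label{eq:scalar}
\begin{split}
 P(|S|>Ct)&\le C\bigl(P(|G|>t)+L\bigr),\\
 P(|G|>Ct)&\le C\bigl(P(|S|>t)+L\bigr).
\end{split}
\end{equation}
We may assume $\sigma>0$. Recall that
$ce^{-t^2/\sigma^2}\le P(|G|>t)\le e^{-t^2/2\sigma^2}$. The first claim
follows from the Fuk-Nagaev inequality \cite[Corollary~1.8]{Na79},
$$
 P(|S|>u)\le CnE|\xi|^q/u^q+2e^{-cu^2/\sigma^2}.
$$
For the second, Nagaev's nonuniform Berry-Esseen bound~\cite{Na65} and
H\"older's inequality give
\begin{align*}
 \bigl|P(|S|>t)-P(|G|>t)\bigr|&\le\frac{CnE|\xi|^3}{(\sigma+t)^3}\\
 &\le\frac{C\sigma^{2(q-3)/(q-2)}(t^qL)^{1/(q-2)}}{(\sigma+t)^3}
 \le CL^{1/(q-2)}.
\end{align*}
Hence $P(|G|>\sqrt{2(q-2)}\,t)\le CP(|G|>t)^{q-2}\le C(P(|S|>t)+L)$, and
\eqref{eq:scalar} is proved.

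Conditional expectations of $g$ with respect to powers of finite partitions of
$\X$ are canonical, and approximate $g$ in $L^q$. We may therefore assume that
$g(x)=\sum_{\mathbf l}c_{\mathbf l}\prod_{j\in K}\phi_{l_j}(x_j)$ is a finite
sum, with the $\phi_l$ bounded, centered and orthonormal. Then
$$
 V_n(g)=\sum_{\mathbf l}c_{\mathbf l}\prod_{j\in K}Z^j_{l_j},\qquad
 Z^j_l=\sum_{i\le n}\phi_l(X^j_i).
$$
Replace the vectors $Z^j$, one at a time, by $\sqrt n$ times independent
standard Gaussian vectors. Consider the step which replaces $Z^j$, and
condition on all the other vectors. Before the replacement we have a sum
$\sum_{i\le n}\xi(X_i^j)$ of centered i.i.d.\ terms. After it we have a
centered normal variable with the same variance. So \eqref{eq:scalar} applies
conditionally.

Here $\xi(x)$ is $V_n(g^x)$ with some of the vectors already made Gaussian.
The proof of Lemma~\ref{lem:ros} still applies to it, because second moments
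are unchanged, and a Gaussian vector satisfies \eqref{eq:ros} without the last
term. Thus the unconditional expectation satisfies
$nE|\xi(X_1^j)|^q\le C\sum_{I\ni j}R_{I,n}(g)^q\le C\Lambda$.

After $|K|$ steps we obtain \eqref{eq:scalar} with $V_n(g)$ in place of $S$,
with $\Lambda t^{-q}$ in place of $L$, and with $n^{|K|/2}\Gamma$ in place of
$G$. Here $\Gamma$ is the decoupled Gaussian chaos with coefficients
$c_{\mathbf l}$. Lata\l a's theorem \cite[Corollary~1]{La} states that
$$
 C^{-1}e^{-C\eta(u)}\le P(|\Gamma|\ge u)\le Ce^{-\eta(u)/C},\qquad
 \eta(u)=\min_\PP\bigl(u/\|g\|_\PP\bigr)^{2/|\PP|}.
$$
Since $\eta(su)\ge s^{2/|K|}\eta(u)$ for $s\ge1$, the constants in the
exponents can be absorbed into $u$. This proves the lemma.
\end{proof}

From now on $A_k=a_{2^k}$, and $\e^V$ denotes the threshold of
$$
 \sum_kw_kP(|V_{2^k}(h)|>\e A_k).
$$
Two elements of $[0,\infty]$ are called {\em comparable} if each is at most
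$C$ times the other, with $C$ depending only on $d$, $\alpha$ and $\beta$.

\begin{lem}\label{lem:red}
The threshold $\e^*$, its version with $\max_{m\le n}|U_m|$, and (when
$\tau_n=1/n$) the quantity $\limsup|U_n|/a_n$ are all comparable with $\e^V$.
\end{lem}

\begin{proof}
The upper limit is constant by the Hewitt-Savage law. By regular variation,
$a_m/a_n$ and $\tau_m/\tau_n$ are comparable with $1$ when $n$ is large and
$1/2\le m/n\le2d$. Hence \eqref{eq:maxU} and the Borel-Cantelli lemma show
that each of the three quantities is at most $C\e^V$.

For the converse, let $U(T)$ be the sum of $h$ over the $d$-element subsets of
a finite set $T$ of sample indices. Let $T_0,T_1,\dots,T_d$ be disjoint, with
$|T_j|=n$ for $j\ge1$. By inclusion-exclusion,
\begin{equation}\label{eq:polar}
 \sum_{J\subset[d]}(-1)^{d-|J|}\,U\Bigl(T_0\cup\bigcup_{j\in J}T_j\Bigr)
\end{equation}
retains exactly the subsets which meet each of $T_1,\dots,T_d$. So it is a
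copy of $V_n(h)$, formed from the variables in $T_1,\dots,T_d$.

Taking $T_0=\emptyset$ gives
$P(|V_n(h)|>2^dt)\le2^d\sum_{j=1}^dP(|U_{jn}|>t)$. Therefore
$\sum_n\tau_nP(|V_n(h)|>C\e a_n)<\infty$ whenever $\e>\e^*$. By
\eqref{eq:max}, $P(|V_{2^k}(h)|>Ct)\le CP(|V_n(h)|>t)$ for
$2^k\le n<2^{k+1}$. It follows that $\e^V\le C\e^*$, and $\e^*$ does not
exceed its version with maxima.

Finally, let $\tau_n=1/n$ and $s=\limsup|U_n|/a_n$. Split the positive
integers into consecutive stages, where stage $k\ge0$ consists of $d$ groups
of size $2^k$. Apply \eqref{eq:polar} to the groups of stage $k$, with $T_0$
the union of the earlier stages. This gives independent variables $V^{(k)}$
with the laws of $V_{2^k}(h)$. For fixed $J$, a single permutation of the
integers, preserving each stage, turns all the sets
$T_0\cup\bigcup_{j\in J}T_j$ into initial segments. The permuted sequence is
again i.i.d., so $\limsup_k|V^{(k)}|/A_k\le Cs$ almost surely. The second
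Borel-Cantelli lemma gives $\e^V\le Cs$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp}]
By Lemma~\ref{lem:red} it is enough to show that $\e^V$ is comparable with
$\gamma$. In this proof $C'$ denotes constants which may depend on all the
data, but not on the scales $k$ and $m$. They will not affect thresholds.

Choose $\theta>0$ so that $|\kappa-i|\ge8\theta$ for every integer
$i\ne\kappa$, and put $q=\max(3,d/\theta,(\beta+2)/\theta)$. Potter's bounds
\cite[Theorem~1.5.6]{BGT} give, for $s\ge0$,
\begin{equation}\label{eq:potter}
 \frac{2^{(\alpha-\theta)s}}{C'}\le\frac{A_{k+s}}{A_k}
   \le C'2^{(\alpha+\theta)s},\qquad
 \frac{2^{-\theta s}}{C'}\le\frac{w_{k+s}}{w_k}\le C'2^{(\beta+1)s}.
\end{equation}
Let $\Delta_0=h_0$, $\Delta_k=h_k-h_{k-1}$ for $k\ge1$, and
$\delta_k=N_{2^k}(\Delta_k)^2/A_k^2$. By (C), $\sum_kw_k\delta_k<\infty$, and
in particular $\delta_k$ is bounded. By (B), $N^*_{2^k}(\Delta_k)\le C'A_k$.
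For $K\subset[d]$ with $|K|=j$, define the canonical kernels
$$
 g_{m,K}=2^{m(d-j)}\pi_Kh_m/A_m,\qquad u_{k,K}=2^{k(d-j)}\pi_K\Delta_k/A_k.
$$
By \eqref{eq:hoeff}, $V_{2^m}(h_m)/A_m=\sum_KV_{2^m}(g_{m,K})$.

For any bounded kernel $f$ on $[d]$ we have
$$
 N_n(n^{d-j}\pi_Kf)\le N_n(f),\qquad N^*_n(n^{d-j}\pi_Kf)\le2^dN_n^*(f).
$$
The first inequality follows from \eqref{eq:hoeff} and \eqref{eq:N}. For the
second, the section of $\pi_Kf$ at $x\in\X^I$ is obtained from
$\pi_{K\setminus I}(f^x)$ by applying $\prod_{i\in I}(1-E_{\{i\}})$ in the
variable $x$, and the first inequality applies to each $f^x$. Consequently
$N_{2^k}(u_{k,K})^2\le\delta_k$ and $N^*_{2^k}(u_{k,K})\le C'$. With
\eqref{eq:R} this gives
\begin{equation}\label{eq:atom}
 R_{I,2^k}(u_{k,K})^q\le C'\delta_k\qquad\text{for all }I\subset K.
\end{equation}

\medskip\noindent{\em Summation over earlier scales.}
We have
$$
 g_{m,K}=\sum_{k\le m}2^{(m-k)(d-j)}\frac{A_k}{A_m}\,u_{k,K}.
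$$
For canonical $u$ on $K$, the quantity $R_{I,n}(u)$ is a constant multiple of
$n^{|I|/q+(j-|I|)/2}$. Suppose $j+|I|>\kappa$. Then
$$
 (d-j)-(\alpha-\theta)+\frac{|I|}q+\frac{j-|I|}2
 =\frac{\kappa-j-|I|}2+\theta+\frac{|I|}q\le-2\theta.
$$
So \eqref{eq:potter} and \eqref{eq:atom} give
$R_{I,2^m}(g_{m,K})\le C'\sum_{k\le m}2^{-2\theta(m-k)}\delta_k^{1/q}$. By
H\"older's inequality,
$R_{I,2^m}(g_{m,K})^q\le C'\sum_{k\le m}2^{-\theta q(m-k)}\delta_k$. Since
$\theta q\ge\beta+2$, another use of \eqref{eq:potter} shows that
\begin{equation}\label{eq:past}
 \sum_mw_mR_{I,2^m}(g_{m,K})^q\le C'\sum_kw_k\delta_k<\infty
 \qquad\text{if }j+|I|>\kappa.
\end{equation}
If $j>\kappa$, this holds for every $I\subset K$, and Lemma~\ref{lem:ros}
gives $\sum_mw_mE|V_{2^m}(g_{m,K})|^q<\infty$.

\medskip\noindent{\em Summation over later scales.}
Suppose $j<\kappa$. By (i) and symmetry,
$\pi_Kh_m=-\sum_{k>m}\pi_K\Delta_k$ in $L^2$. As $d-j/2-\alpha\ge4\theta$, we
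get
\begin{align*}
 N_{2^m}(g_{m,K})
 &\le\sum_{k>m}2^{-(k-m)(d-j/2)}\frac{A_k}{A_m}N_{2^k}(u_{k,K})\\
 &\le C'\sum_{k>m}2^{-3\theta(k-m)}\delta_k^{1/2}.
\end{align*}
The Cauchy-Schwarz inequality and \eqref{eq:potter} now give
$$
 \sum_mw_mEV_{2^m}(g_{m,K})^2\le C'\sum_kw_k\delta_k<\infty.
$$

\medskip\noindent{\em The critical projection.}
Put $W_m=\sum_{|K|=\kappa}V_{2^m}(g_{m,K})$. By (A), the two preceding steps
and Markov's inequality,
$$
 \sum_mw_mP\bigl(|V_{2^m}(h)/A_m-W_m|>\e\bigr)<\infty
 \qquad\text{for all }\e>0.
$$
So $\e^V$ is the threshold of $\sum_mw_mP(|W_m|>\e)$. If
$\kappa\notin\{0,\dots,d\}$, then $W_m=0$. If $\kappa=0$, then $W_m$ is the
constant $\pi_0h_m/\ell(2^m)$, and $\inf_mw_m>0$. In both cases
$\e^V=\gamma$.

Now let $\kappa\in\{1,\dots,d\}$, $K=[\kappa]$ and $g_m=g_{m,K}$. Since
$d-\kappa/2=\alpha$,
$$
 2^{m\kappa/2}\|g_m\|_\PP=\|\pi_\kappa h_m\|_\PP/\ell(2^m).
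$$
Let $\Lambda_m$ and $\Psi_m$ be the quantities of Lemma~\ref{lem:gauss} for
$g_m$ and $n=2^m$. Then \eqref{eq:gauss} is the series $\sum_mw_m\Psi_m(\e)$,
and $\sum_mw_m\Lambda_m<\infty$ by \eqref{eq:past}. Every summand of $W_m$ has
the law of $V_{2^m}(g_m)$, by symmetry. So the first inequality of
Lemma~\ref{lem:gauss} gives $\e^V\le C\gamma$.

For the reverse inequality, take an independent copy of each sample indexed by
$K$. For $J\subset K$, let $W_m^J$ be $W_m$ with the samples indexed by $J$
replaced by their copies. In the sum $\sum_{J\subset K}(-1)^{|J|}W_m^J$, the
terms belonging to any $K'\ne K$ cancel, because such a $K'$ omits an element
of $K$. What remains is $V_{2^m}(\tilde g_m)$, where
$$
 \tilde g_m(x,y)=\sum_{J\subset K}(-1)^{|J|}g_m(y_J,x_{K\setminus J})
$$
is a canonical kernel over the space $(\X^2,\mu^2)$. Hence
$$
 P(|V_{2^m}(\tilde g_m)|>2^\kappa\e)\le2^\kappa P(|W_m|>\e).
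$$
The triangle inequality gives
$R_{I,2^m}(\tilde g_m)\le2^\kappa R_{I,2^m}(g_m)$. Testing against functions
of $x$ alone gives $\|\tilde g_m\|_\PP\ge\|g_m\|_\PP$, since the terms with
$J\ne\emptyset$ then integrate to zero. The second inequality of
Lemma~\ref{lem:gauss}, applied to $\tilde g_m$, now yields
$\gamma\le C\e^V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:thr}]
(a) By Lemma~\ref{lem:red} we may assume that $c\lambda>\e^V$, where $c$ is
the constant of Theorem~\ref{th:one}. The probabilities
$p_k=P(|V_{2^k}(h)|>c\lambda A_k)$ then satisfy $\sum_kw_kp_k<\infty$, and so
$p_k\to0$. By Theorem~\ref{th:one}(c), for large $k$ the kernel $h$ is not
large at $n=2^k$, $b=\lambda A_k$. That is, $Q_k\le1$ and
$N_{2^k}(h_k)\le\lambda A_k$. Theorem~\ref{th:one}(b) then gives
$Q_k\le p_k/c$, which proves (ii). Moreover
$\|\pi_jh_k\|_2\le\lambda A_k2^{-k(d-j/2)}$, which tends to zero when
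$j<\kappa$. This proves (i).

(b) We verify the hypotheses of Proposition~\ref{prp}. By (ii), $Q_k\le1$ for
large $k$. So (A) and (B) follow from Theorem~\ref{th:one}(a).

For (C), write $h_k=h\chi_k$, where $\chi_k=\prod_I(1-1_{M_{I,k}})$ and the
$M_{I,k}$ are the sets $M_I(h)$ at scale $2^k$. Then
$$
 h_k-h_{k-1}=h_k(1-\chi_{k-1})-h_{k-1}(1-\chi_k).
$$
Let $k$ be large and $n=2^{k-1}$. With respect to this $n$, all the sets
$M_{I,k-1}$ and $M_{I,k}$ are thin, and their masses are at most
$\min(1,Q_{k-1}+Q_k)$. Also $N_n^*(h_k)$ and $N_n^*(h_{k-1})$ are $O(A_k)$.
Expand $1-\chi_{k-1}$ and $1-\chi_k$ as signed sums of nonempty products of
the indicators. In each product, apply the second inequality of
Lemma~\ref{lem:thin}(b) to all the factors but one, and the first inequality
to the remaining factor. We obtain
$$
 N_{2^k}(h_k-h_{k-1})^2\le4^dN_n(h_k-h_{k-1})^2
   =O\bigl((Q_{k-1}+Q_k)A_k^2\bigr).
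$$
Thus (C) follows from (ii), and Proposition~\ref{prp} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $\e^*=0$, then Theorem~\ref{th:thr}(a) gives (i) and (ii) with $\lambda=1$,
and Theorem~\ref{th:thr}(b) gives $\gamma=0$. Conversely, (i)--(iii) imply
$\e^*=0$ by Theorem~\ref{th:thr}(b). When $\tau_n=1/n$, the same argument
applies to $\limsup|U_n|/a_n$.
\end{proof}

\end{document}
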